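\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\Om}{\Omega}

\begin{document}
\title{Minimal vectors, Hessian determinants, and affine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real reductive group act linearly and unimodularly with closed generic orbits. The squared distance from the origin to the orbit of a vector is shown to have constant Hessian determinant, up to sign. Consequently the complement of the null cone is foliated by proper affine spheres, analytic at every stable point. The affine spheres coming from prehomogeneous vector spaces are the case in which the projective quotient is a point. There results an analogue of the Cheng--Yau theorem for a class of nonconvex cones. The same calculation gives formulas for the Cheng--Yau potentials of convex cones of arbitrarily large cohomogeneity. In contrast, exactly nine real cubic forms, up to linear equivalence, have Hessian determinant a nonzero multiple of a power of the form.
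\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be an $N$-dimensional real vector space with a volume form. The \emph{Hessian determinant} $\H(F)$ of a function $F$ is the determinant of $\hess F$ in a unimodular basis. For $g\in GL(V)$,
\begin{equation}\label{cov}
\H(F\circ g)=(\det g)^{2}\,\H(F)\circ g .
\end{equation}
A nondegenerate hypersurface is a \emph{proper affine sphere} if its affine normal lines meet in a point, which here is always the origin. By Fox \cite[Theorem 1.1]{Fox}, the components of the level sets of a smooth function $F$ on an open cone are proper affine spheres in each of the following cases, where $c\neq0$ is constant:
\begin{equation}\label{criterion}
\begin{aligned}
&F>0,\quad F(tx)=t^{2}F(x), &&\H(F)=c;\\
&F(tx)=F(x)-N\log t, &&\H(F)=ce^{2F}.
\end{aligned}
\end{equation}
A convex cone is \emph{proper} if its closure contains no line. For such cones there is a complete theory \cite{CY1,CY2}; see also \cite{H2} and \cite[Theorem 1.2]{Fox}.

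\begin{theorem}[S.~Y. Cheng and S.~T. Yau]\label{cy}
On a proper open convex cone $\Om\subset V$ there is exactly one smooth convex solution of $\H(F)=e^{2F}$ tending to $+\infty$ at $\partial\Om$. It satisfies $F(gx)=F(x)-\log|\det g|$ for every linear automorphism $g$ of $\Om$.
\end{theorem}

This $F$ is called the \emph{canonical potential} of $\Om$. Without convexity the equation is not elliptic, and the methods behind Theorem \ref{cy} do not apply. Fox showed that the open orbits of a real form of a regular irreducible prehomogeneous vector space are nevertheless foliated by affine spheres, namely the level sets of the relative invariant \cite[Theorem 1.5]{Fox}. He proposed this as the model for an analogue of Theorem \ref{cy} on some class of nonconvex cones. His argument depends on transitivity, which forces a relative invariant to have the right Hessian determinant.

The main result of this paper is that transitivity is unnecessary. Let $G\subset SL(V)$ be the identity component of a reductive real algebraic group. By \cite{Mostow}, there is an inner product, inducing the given volume, for which $G$ is closed under transposition. Fix one, and write $\g=\kk\oplus\p$ for the splitting of the Lie algebra into skew-symmetric and symmetric parts. The \emph{capacity} of $x\in V$ is
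\begin{equation}\label{cap}
\nu(x)=\inf_{g\in G}|gx|^{2}.
\end{equation}
Its zero set $\nul$ is the \emph{null cone} of invariant theory. A vector is \emph{minimal} if $\nu(x)=|x|^{2}$. A nonzero vector is \emph{stable} if its orbit is closed and has the largest dimension among all orbits. Let $V^{s}$ be the set of stable vectors, and call the representation \emph{stable} if $V^{s}\neq\emptyset$. This is the usual situation: for semisimple $G$ it holds exactly when the generic stabilizer is reductive, in particular when it is finite \cite{PV}.

\begin{theorem}\label{main}
For a stable representation, $V^{s}$ is a dense open cone on which $\nu$ is real analytic, and the following hold.
\begin{enumerate}
\item On $V^{s}$,
\begin{equation}\label{mainma}
\H(\tfrac12\nu)=(-1)^{e},
\end{equation}
where $e$ is the number of negative eigenvalues of $\hess\nu$. At a minimal vector $x$, $e=\dim\p x$.
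\item The gradient of $\tfrac12\nu$ is an involution of $V^{s}$ preserving $\nu$.
\item For $c>0$ the $G$-invariant set $\Sigma_{c}=\{\nu=c\}$ is closed in $V$, meets each ray of $V\setminus\nul$ once, and is asymptotic to $\nul$. The components of $\Sigma_{c}\cap V^{s}$ are proper affine spheres.
\end{enumerate}
In particular, if every vector outside $\nul$ is stable, then $V\setminus\nul$ is foliated by properly embedded real analytic affine spheres asymptotic to its boundary.
\end{theorem}

Here \emph{asymptotic} means that the limits of $x/|x|$, as $x\to\infty$ in $\Sigma_{c}$, are exactly the unit vectors of $\nul$. Some instances follow.

\smallskip
(a) Take a real form of a regular irreducible prehomogeneous vector space with relative invariant $P$ of degree $k$, and let $G$ be the identity component of the subgroup fixing $P$. The components of the nonzero level sets of $P$ are orbits. Hence $\nu$ is a multiple of $|P|^{2/k}$ on each component of $\{P\neq0\}$, and Theorem \ref{main} gives Fox's affine spheres.

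(b) Let $SL(2,\R)$ act on binary forms of odd degree $k\geq3$. A form lies in $\nul$ if it has a root of multiplicity greater than $k/2$, and is stable otherwise. So the forms having no such root are foliated by properly embedded analytic affine spheres. For $k=3$ these are the level sets of the discriminant considered in \cite{Fox}. In general the orbits have codimension $k-3$ in the spheres.

(c) For real or complex square matrices under conjugation, $\nu(X)=\sum|\lambda_{i}(X)|^{2}$, where the $\lambda_{i}$ are the eigenvalues. This function solves \eqref{mainma} wherever the eigenvalues are distinct.

(d) For the action of two unimodular diagonal groups on rectangular matrices, $\nu(X)=\inf\{\sum r_{i}c_{j}x_{ij}^{2}: r_{i},c_{j}>0,\ \prod r_{i}=\prod c_{j}=1\}$. Thus the optimal value of the matrix scaling problem solves \eqref{mainma} wherever all the entries are nonzero.

(e) Let $\p$ be spanned by anticommuting symmetric involutions $S_{1},\dots,S_{r}$, $r\geq2$. Then $\nu^{2}=|x|^{4}-\sum\langle S_{i}x,x\rangle^{2}$, and the representation is stable unless this quartic is zero. These are Clifford quartics, most of which Kogiso and Sato \cite{KS} showed not to be prehomogeneous. They and the prehomogeneous examples therefore have a common source.

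\smallskip
Theorems \ref{cy} and \ref{main} are the extreme cases, $r=0$ and $(r,m)=(1,0)$, of the following statement. Its cones are in general nonconvex and depend on arbitrary functions.

\begin{theorem}\label{mixed}
Let $V_{1},\dots,V_{r}$ be stable representations with capacities $\nu_{i}$, and put $\rho(x)=(\nu_{1}(x_{1})^{1/2},\dots,\nu_{r}(x_{r})^{1/2})$. Let $C\subset(0,\infty)^{r}\times\R^{m}$ be a proper open convex cone that is mapped into itself by increasing any of the first $r$ coordinates $t_{i}$. Let
\[
\Om=\{(x,w)\in V_{1}\times\dots\times V_{r}\times\R^{m}:(\rho(x),w)\in C\},
\]
and let $\Om^{s}$ be the dense open subset where every $x_{i}$ is stable. There is exactly one smooth convex function $f$ on $C$, nonincreasing in each $t_{i}$ and tending to $+\infty$ at $\partial C$, such that $F=f(\rho(x),w)$ solves $|\H(F)|=e^{2F}$ on $\Om^{s}$. This $F$ tends to $+\infty$ at $\partial\Om$, and the components of its level sets in $\Om^{s}$ are proper affine spheres.
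\end{theorem}

The calculation proving Theorem \ref{main} also works with an indefinite quadratic form in place of the inner product. For suitable signatures it then produces convex solutions. Canonical potentials are rarely known explicitly. Apart from compositions such as those of \cite{Calabi,DV}, the formulas in the literature appear to be confined to homogeneous cones and to certain cones of cohomogeneity one, where the equation becomes an ordinary differential equation \cite{H1,H2,VOCH}.

Consider the following two families of data. In each, $D$ is an open cone in a Euclidean space $E$, and $v=(x,w)\in V$ with $x\in E$.
\begin{enumerate}
\item[(A)] $E=\R^{r}$, $D=(0,\infty)^{r}$, and $V=E\times\R^{m}$. Given probability vectors $a_{1},\dots,a_{m}\in\R^{r}$, write $y^{a_{j}}=\prod_{i}y_{i}^{a_{ji}}$ and put
\[
Q_{v}(y)=\sum_{i}x_{i}^{2}y_{i}-\sum_{j}w_{j}^{2}y^{a_{j}},\qquad
L(y)=\sum_{i}\Big(1+\sum_{j}a_{ji}\Big)\log y_{i}.
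\]
\item[(B)] $E$ is the space of real symmetric $r\times r$ matrices with the trace inner product, $D$ is the positive definite cone, $V=E\times E^{m}$, and
\[
Q_{v}(y)=\tr(xyxy)-\sum_{j}\tr(w_{j}yw_{j}y),\qquad L(y)=(m+1)(r+1)\log\det y.
\]
\end{enumerate}

\begin{theorem}\label{convex}
In either case $\Om=\{v: x\in D,\ Q_{v}>0\text{ on }\bar D\setminus\{0\}\}$ is a proper open convex cone. For the Euclidean volume, its canonical potential is
\begin{equation}\label{formula}
F(v)=\frac N2+\frac12\max_{y\in D}\big(L(y)-Q_{v}(y)\big),
\end{equation}
and the function being maximized is strictly concave. In case \textup{(A)} with $r=2$ and $a_{j}=(\alpha_{j},1-\alpha_{j})$ for distinct $\alpha_{j}\in(0,1)\setminus\{\tfrac12\}$, the automorphism group of $\Om\subset\R^{m+2}$ is two-dimensional.
\end{theorem}

When the $a_{j}$ all coincide, (A) gives the power cones treated in \cite{H1,H2,VOCH}. The cones (B) are real analogues of the matrix cones studied in \cite{NP}.

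Polynomial solutions are much scarcer. A form $P$ of degree $k$ is \emph{totally Hessian} if
\begin{equation}\label{th}
\H(P)=cP^{N(k-2)/k},\qquad c\neq0,
\end{equation}
the exponent being an integer. Fox \cite{Fox} raised the problem of determining the solutions of such equations and listed the ternary cubic ones. Earlier, Ciliberto, Russo, and Simis \cite{CRS} asked whether a totally Hessian form must be \emph{homaloidal}, meaning that its partial derivatives define a birational map of projective space. Wei \cite{Wei} has classified the solutions that are complete hyperbolic polynomials. In degree three both questions can be answered with no further hypothesis.

\begin{theorem}\label{cubic}
A totally Hessian cubic form is homaloidal. Up to linear equivalence, and in all numbers of variables together, there are exactly nine real totally Hessian cubics. They are $x_{1}x_{2}x_{3}$, $x_{1}(x_{2}^{2}+x_{3}^{2})$, and the determinants of $3\times3$ Hermitian matrices over the seven real composition algebras, in $6,9,9,15,15,27$, and $27$ variables.
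\end{theorem}

Several ingredients come from elsewhere. The theory of minimal vectors is due to Kempf and Ness \cite{KN} and, over $\R$, to Richardson and Slodowy \cite{RS}. For tori, the sets of minimal vectors are intersections of quadrics. Joyce \cite{Joyce} and Mironov \cite{Mironov} used such sets to construct minimal Lagrangian submanifolds, and Theorem \ref{main} may be regarded as a nonabelian, split signature relative of their constructions. For a definite form, the maximization in \eqref{formula} is the likelihood maximization studied in \cite{AKRS}. The passage from Theorem \ref{main} to Theorem \ref{mixed} extends the compositions of \cite{Calabi,DV}. The proof of Theorem \ref{cubic} adapts the midpoint proof of Wang's theorem on quadratic maps \cite{Wang,BCW} to reduce the problem to the classification in \cite{EKP,CS}.

Three things are not claimed. The capacity need not be smooth at vectors outside $\nul$ that are not stable. Uniqueness on nonconvex cones is proved only within the class of functions named in Theorem \ref{mixed}. The question of \cite{CRS} is not decided here in degrees greater than three.

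\section{Minimal vectors and the proofs of Theorems \ref{main} and \ref{mixed}}
The following facts are taken from \cite{KN,RS}.
\begin{itemize}
\item A vector $x$ is minimal if and only if $\langle Ax,x\rangle=0$ for all $A\in\p$.
\item An orbit is closed if and only if it contains a minimal vector.
\item Let the complexification $G_{\C}$ act on $V_{\C}$, with the Hermitian extension of the inner product. Then $Gx$ is closed if and only if $G_{\C}x$ is closed, and a real minimal vector is minimal for $G_{\C}$.
\end{itemize}
Let $\pi:V_{\C}\to\C^{s}$ be given by generators of the invariant polynomials. Each nonempty fiber of $\pi$ contains a unique closed orbit, which lies in the closure of every orbit of the fiber. The closed orbits of maximal dimension form a Zariski open subset of $V_{\C}$. For these two facts see \cite{PV}.

\begin{lemma}\label{cont}
The capacity is continuous. If $V^{s}$ is nonempty, it is open and dense.
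\end{lemma}
\begin{proof}
A shortest vector in the closure of $Gx$ is minimal and lies in the fiber of $\pi$ through $x$. By the facts above it is a shortest vector of that fiber, so
\[
\nu(x)=\min\{|y|^{2}:y\in V_{\C},\ \pi(y)=\pi(x)\}.
\]
Passing to convergent subsequences of minimizers shows that $\nu$ is lower semicontinuous. It is upper semicontinuous by \eqref{cap}. Finally, $V^{s}$ consists of the nonzero real points of a Zariski open set.
\end{proof}

The next lemma contains the basic calculation. Passing to the critical value reverses the sign of the Hessian on one subspace and leaves it unchanged on the orthogonal complement.

\begin{lemma}\label{reflect}
Let $q$ be a nondegenerate symmetric bilinear form on $V$, let $\m$ be a vector space of $q$-self-adjoint endomorphisms, and put
\[
\Phi(A,y)=\tr A-\tfrac12q(e^{A}y,e^{A}y),\qquad A\in\m,\ y\in V.
\]
Suppose $q(Ax,x)=\tr A$ for all $A\in\m$, and suppose the form $q(Ax,Bx)$ on $\m$ is nondegenerate. Then for $y$ near $x$ the function $\Phi(\cdot,y)$ has a unique critical point $A(y)$ near $0$, depending analytically on $y$. At $x$ the critical value $\varphi(y)=\Phi(A(y),y)$ satisfies
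\[
d\varphi(u)=-q(x,u),\qquad \hess\varphi(u,u)=q\big((2\Pi-I)u,u\big),
\]
where $\Pi$ is the $q$-orthogonal projection onto $\m x$.
\end{lemma}
\begin{proof}
By self-adjointness, $q(e^{A}y,e^{A}y)=q(e^{2A}y,y)$. Expand and use $q(Ax,x)=\tr A$. Up to terms of order three in $(A,u)$,
\begin{equation}\label{expand}
\Phi(A,x+u)=-\tfrac12q(x+u,x+u)-2q(Ax,u)-q(Ax,Ax).
\end{equation}
So $0$ is a nondegenerate critical point of $\Phi(\cdot,x)$, and the implicit function theorem gives $A(y)$. By \eqref{expand}, $A(x+u)x=-\Pi u+O(|u|^{2})$. Substitution yields
\[
\varphi(x+u)=-\tfrac12q(x+u,x+u)+q(\Pi u,\Pi u)+O(|u|^{3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in V^{s}$ be minimal. Let $\g_{x}$ be the Lie algebra of its stabilizer, and choose a complement $\m$ of $\p\cap\g_{x}$ in $\p$. The elements of $\m$ are traceless, and $A\mapsto Ax$ is injective on $\m$. Hence Lemma \ref{reflect} applies with $q$ the inner product.

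It is claimed that $z=e^{A(y)}y$ is minimal for $y$ near $x$. The linear form $B\mapsto\langle Bz,z\rangle$ on $\g$ vanishes on $\kk$ and on $\g_{z}$. Because $A(y)$ is critical, it vanishes also on
\[
\m_{y}=\Big\{\tfrac{d}{dt}\big|_{t=0}\,e^{A(y)+tB}e^{-A(y)}:B\in\m\Big\}\subset\g.
\]
As $y\to x$, $\m_{y}$ tends to $\m$. Since $\dim Gx$ is maximal, the map $B\mapsto Bz$ has constant rank for $z$ near $x$, so $\g_{z}$ tends to $\g_{x}$. Now $\kk+\m+\g_{x}=\g$, and spanning is an open condition. Therefore $\kk+\m_{y}+\g_{z}=\g$ for $y$ near $x$, which proves the claim.

Thus $\nu(y)=|z|^{2}=-2\varphi(y)$ near $x$. By Lemma \ref{reflect}, $\nu$ is analytic there, and at $x$
\begin{equation}\label{atmin}
\operatorname{grad}\tfrac12\nu=x,\qquad \hess\tfrac12\nu=I-2\Pi,
\end{equation}
where $\Pi$ is the orthogonal projection onto $\m x=\p x$. So the Hessian is an orthogonal reflection, and \eqref{mainma} holds at $x$.

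Every stable vector has the form $gx$ with $g\in G$ and $x$ stable and minimal. Since $\nu\circ g=\nu$ and $\det g=1$, analyticity and (1) follow on all of $V^{s}$ from \eqref{cov}. By \eqref{atmin} and invariance, the gradient of $\tfrac12\nu$ at $gx$ is $(g^{t})^{-1}x$. As $(g^{t})^{-1}\in G$, this proves (2).

The capacity is continuous and homogeneous of degree two, so $\Sigma_{c}$ is closed and meets each ray outside $\nul$ once. On $\Sigma_{c}$ one has $\nu(x/|x|)=c/|x|^{2}$, so every limiting direction lies in $\nul$. Conversely, a unit vector of $\nul$ is a limit of stable unit vectors, and their positive multiples lying on $\Sigma_{c}$ tend to infinity. The last assertion of (3) follows from (1) and \eqref{criterion}.
\end{proof}

Theorem \ref{mixed} rests on the observation that the equation for $f$ depends on the representations only through their dimensions.

\begin{lemma}\label{radial}
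Let $\rho$ be a smooth positive function, homogeneous of degree one, on an open cone in $\R^{n}$, with $|\H(\tfrac12\rho^{2})|=1$. If $F(x,z)=f(\rho(x),z)$ for a smooth function $f(t,z)$, then
\[
|\H(F)|=|f_{t}/t|^{n-1}\,|\H(f)|,
\]
the right side being evaluated at $t=\rho(x)$.
\end{lemma}
\begin{proof}
Put $B=\hess\tfrac12\rho^{2}=d\rho\otimes d\rho+\rho\hess\rho$ and $e_{1}=x/\rho(x)$. By homogeneity $d\rho(e_{1})=1$ and $\hess\rho(e_{1},\cdot)=0$, so $B(e_{1},\cdot)=d\rho$. Complete $e_{1}$ to a unimodular basis by vectors in $\ker d\rho$. In this basis the restriction of $B$ to $\ker d\rho$ has determinant $\pm1$. The matrix of $\hess F$ is block diagonal. Its block in the directions of $e_{1}$ and $z$ is $\hess f$, and its block on $\ker d\rho$ is $(f_{t}/t)B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $n_{i}=\dim V_{i}$. Apply Theorem \ref{main} and then Lemma \ref{radial} once for each factor. The equation for $F$ on $\Om^{s}$ becomes
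\begin{equation}\label{reduced}
|\H(f)|\prod_{i=1}^{r}|f_{t_{i}}/t_{i}|^{n_{i}-1}=e^{2f}\quad\text{on }C.
\end{equation}
Let $\Lambda_{i}\subset\R^{n_{i}}$ be the open Lorentz cone, which is a half-line if $n_{i}=1$. Its Lorentz norm $\sigma_{i}$ is concave and satisfies the hypothesis of Lemma \ref{radial}. Put
\[
\tilde C=\{(x,w):x_{i}\in\Lambda_{i},\ (\sigma(x),w)\in C\}.
\]
This open cone is convex, because the $\sigma_{i}$ are concave and $C$ is preserved by increasing the $t_{i}$. It is proper because $C$ and the $\Lambda_{i}$ are. By Lemma \ref{radial}, \eqref{reduced} is also equivalent to $|\H(\tilde F)|=e^{2\tilde F}$ for $\tilde F=f(\sigma(x),w)$ on $\tilde C$.

If $f$ has the properties in the theorem, then $\tilde F$ is convex and tends to $+\infty$ at $\partial\tilde C$. So it is the canonical potential of $\tilde C$, which proves uniqueness.

Conversely, the canonical potential of $\tilde C$ is invariant under the product of the connected Lorentz groups. Hence it equals $f(\sigma(x),w)$, where $f$ is its restriction to the linear section $C$ in which each $x_{i}$ lies on the axis of $\Lambda_{i}$. This $f$ is smooth and convex, tends to $+\infty$ at $\partial C$, and solves \eqref{reduced}. It satisfies $f(sp)=f(p)-N\log s$ with $N=m+\sum n_{i}$.

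For $p,u\in C$ the convex function $s\mapsto f(p+su)=f(u+p/s)-N\log s$ tends to $-\infty$, so it is nonincreasing. By continuity the same holds for $u\in\bar C$, and $\bar C$ contains the first $r$ coordinate vectors. Finally, $F$ tends to $+\infty$ at $\partial\Om$ because $\rho$ is continuous, and \eqref{criterion} applies on each component of $\Om^{s}$.
\end{proof}

\section{Convex cones and the proof of Theorem \ref{convex}}
Let $q(v,v)=|x|^{2}-|w|^{2}$. In case (A), let $G$ consist of the maps
\[
(x_{i},w_{j})\mapsto\big(y_{i}^{1/2}x_{i},\,(y^{a_{j}})^{1/2}w_{j}\big),\qquad y\in D,
\]
and write $y=y(g)$. In case (B), let $G$ consist of the maps applying $z\mapsto\gamma z\gamma^{t}$, with $\det\gamma>0$, to all $m+1$ components, and put $y(g)=\gamma^{t}\gamma$. The determinant of $z\mapsto\gamma z\gamma^{t}$ on $E$ is $(\det\gamma)^{r+1}$. So in both cases
\begin{equation}\label{groupform}
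\log\det g-\tfrac12q(gv,gv)=\tfrac12\big(L-Q_{v}\big)(y(g)).
\end{equation}
The group $G$ preserves $\Om$. The symmetric part $\p$ of its Lie algebra contains the identity and consists of $q$-self-adjoint maps. The map $A\mapsto y(e^{A})$ is a diffeomorphism from $\p$ to $D$. In particular $\dim\p=\dim E$, which is the number of positive squares of $q$. Write $\mathbf 1=y(I)$.

\begin{lemma}\label{barrier}
The cone $\Om$ is open and connected. For $v\in\Om$ the function $L-Q_{v}$ has negative definite Hessian on $D$ and attains its maximum there. The function $F$ in \eqref{formula} tends to $+\infty$ at $\partial\Om$.
\end{lemma}
\begin{proof}
Openness follows from the homogeneity of $Q_{v}$ and the compactness of the set of unit vectors in $\bar D$. For $0\leq s\leq1$, $Q_{(x,sw)}=s^{2}Q_{(x,w)}+(1-s^{2})Q_{(x,0)}$. So every point of $\Om$ is joined within $\Om$ to $D\times\{0\}$.

Next, $Q_{v}$ is convex for $v\in\Om$. In case (A) this holds because weighted geometric means are concave. In case (B) use $G$ to arrange $x=\mathbf 1$. Given $y\in E$, choose an orthonormal basis diagonalizing it, with eigenvalues $y_{a}$, and let $|y|$ be the diagonal matrix with entries $|y_a|$. Then
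\[
Q_{v}(y)=\sum_{a}y_{a}^{2}-\sum_{j,a,b}(w_{j})_{ab}^{2}\,y_{a}y_{b}\geq Q_{v}(|y|).
\]
Hence the quadratic form $Q_{v}$ is positive definite on $E$. In both cases $L$ has negative definite Hessian, tends to $-\infty$ at $\partial D$, and grows at most logarithmically, while $Q_{v}$ grows at least linearly. This proves the second assertion.

Let $v\in\partial\Om$. Then $Q_{v}$ is convex and nonnegative, and it vanishes at some $y^{0}\in\bar D\setminus\{0\}$. If $x\in D$, this is because $v\notin\Om$. If $x\in\partial D$, choose $y^{0}$ with $xy^{0}=0$, the product being taken coordinatewise in case (A); then $Q_{v}(y^{0})\leq0$. For $t\geq0$ one has $Q_{v}(\mathbf 1+ty^{0})\leq Q_{v}(\mathbf 1)$. In case (A) this is subadditivity, and in case (B) it holds because $y^{0}$ lies in the kernel of a semidefinite form. Since $L(\mathbf 1+ty^{0})\to\infty$, the supremum of $L-Q_{v}$ is infinite. This supremum is lower semicontinuous in $v$, which proves the last assertion.
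\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
By Lemma \ref{barrier} the maximizer in \eqref{formula} is the only critical point and is nondegenerate. So $F$ is analytic on $\Om$. By \eqref{groupform}, $F(gv)=F(v)-\log\det g$ for $g\in G$. Hence $\H(F)e^{-2F}$ and the signature of $\hess F$ are $G$-invariant. It suffices to compute them at a point $v$ whose maximizer is $\mathbf 1$.

At such a point, $A=0$ is a nondegenerate maximum of $\tr A-\tfrac12q(e^{A}v,e^{A}v)$ on $\p$. Thus $q(Av,v)=\tr A$, and by \eqref{expand} $q(Av,Av)>0$ for $A\neq0$. Taking $A=I$ gives $q(v,v)=N$, so $F(v)=0$. The subspace $\p v$ is positive definite of the largest possible dimension, so its $q$-orthogonal complement is negative definite. By Lemma \ref{reflect} with $\m=\p$, $\hess F$ equals $q$ on $\p v$ and $-q$ on the complement, and these subspaces are orthogonal for it. It is therefore positive definite, with determinant $|\det q|=1=e^{2F(v)}$.

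Consider the pairs of points of $\Om$ joined by a segment in $\Om$. They form a nonempty open subset of $\Om\times\Om$. On such a segment $F$ is bounded above by the larger of its values at the ends, and $F$ tends to $+\infty$ at $\partial\Om$. So this subset is also closed, and $\Om$, being connected, is convex. If $\pm v\in\bar\Om$, then $x=0$, and $Q_{v}(\mathbf 1)\geq0$ forces $w=0$. Thus $\Om$ is proper, and $F$ is its canonical potential by Theorem \ref{cy}.

For the last assertion, let $\mathfrak a$ be the Lie algebra of the automorphism group. It is invariant under conjugation by the group generated by $G$ and the sign changes of the $w_{j}$. A one-parameter subgroup of $G$ acts on $x_{1},x_{2},w_{j}$ with weights $1,0,\alpha_{j}$. By the hypothesis on the $\alpha_{j}$, the off-diagonal matrix units transform by distinct nontrivial characters. So $\mathfrak a$ is spanned by diagonal matrices and off-diagonal matrix units.

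An off-diagonal matrix unit generates a group whose generic orbits are entire lines. As $\Om$ is proper, $\mathfrak a$ contains none of them. Modulo $\g$, a diagonal element of $\mathfrak a$ generates a group fixing $x$. This group preserves the bounded open sets $\{w:(x,w)\in\Om\}$, so it is trivial. Hence $\mathfrak a=\g$, which has dimension two.
\end{proof}

\section{Cubic forms and the proof of Theorem \ref{cubic}}
Let $P$ be a complex cubic form in $N$ variables satisfying \eqref{th}, so that $3$ divides $N$ and $\H(P)=cP^{N/3}$. Put $U=\{P\neq0\}$ and $\phi=dP/P:U\to(\C^{N})^{*}$.

\begin{lemma}\label{inj}
The map $\phi$ is injective. Hence it is an open embedding, and $P$ is homaloidal.
\end{lemma}
\begin{proof}
Write $P(x)=T(x,x,x)$ with $T$ symmetric and trilinear. Suppose $x\in U$ and $dP_{x}=dP_{y}$, and put $u=x+y$ and $v=x-y$. Then
\[
T(u,v,\cdot)=T(x,x,\cdot)-T(y,y,\cdot)=0.
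\]
Suppose $u$ and $v$ are both nonzero. Then $\hess P$ is singular at $u$, having $v$ in its kernel, and likewise at $v$. By \eqref{th}, $P(u)=P(v)=0$. But then
\[
8P(x)=P(u+v)=P(u)+3T(u,v,u+v)+P(v)=0,
\]
a contradiction. So $y=\pm x$.

If now $\phi(x)=\phi(y)$, then $dP_{x}=dP_{\lambda y}$ for some $\lambda\neq0$, so $y$ is a multiple of $x$. Since $\phi$ is homogeneous of degree $-1$ and nowhere zero, $y=x$. An injective morphism between smooth irreducible complex varieties of the same dimension is an open embedding.
\end{proof}

The \emph{multiplicative Legendre transform} of $P$ is the function $P_{*}$ defined by $P_{*}\circ\phi=1/P$. By Lemma \ref{inj} it is rational, homogeneous of degree three, and regular on $\phi(U)$.

\begin{lemma}\label{poly}
If $P$ is irreducible, then $P_{*}$ is a polynomial. If $P$ is reducible, then $N=3$ and $P$ is a product of three independent linear forms.
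\end{lemma}
\begin{proof}
Let $P$ be irreducible, and write $P_{*}=A/B$ with $A$ and $B$ coprime forms. Then $B$ has no zero on $\phi(U)$, so $B\circ\phi$ is a unit of $\C[x][1/P]$. Hence $B\circ\phi=bP^{-j}$ for some $b\neq0$ and some integer $j$. This says $B=bP_{*}^{j}$, and comparing degrees gives $j\geq0$. Thus $B^{j+1}=bA^{j}$, and coprimality forces $B$ to be constant.

Now let $P=x_{1}R$ with $R$ quadratic. Since $\H(P)\neq0$ and $N\geq3$, $P$ is not a polynomial in two linear forms. So $P$ has no repeated factor. The block of $\hess P$ in the variables $x_{2},\dots,x_{N}$ is divisible by $x_{1}$, so $x_{1}^{N-2}$ divides $\H(P)$. Therefore $N-2\leq N/3$, and $N=3$. The equation $\H(P)=cP$ says that every smooth point of the plane curve $P=0$ is a flex, so no component is a smooth conic. The three linear factors are independent because $\H(P)\neq0$.
\end{proof}

The following classification is \cite[Theorem 3.10]{EKP}, whose proof was completed in \cite{CS}.

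\begin{theorem}[Etingof--Kazhdan--Polishchuk; Chaput--Sabatino]\label{ekp}
Let $P$ be an irreducible homaloidal complex cubic form whose multiplicative Legendre transform is a polynomial. Then $P$ is linearly equivalent to the norm of a simple complex Jordan algebra of degree three. These algebras have dimensions $6$, $9$, $15$, and $27$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{cubic}]
The first assertion is Lemma \ref{inj}. Let $P$ be a real totally Hessian cubic. If it is reducible over $\C$, then by Lemma \ref{poly} it is a product of three independent linear forms in three variables. These can be taken all real, or one real and two conjugate. This gives the two ternary cubics, which are inequivalent.

Otherwise Lemma \ref{poly} and Theorem \ref{ekp} show that $P$ is the norm of a simple complex Jordan algebra. Choose a real vector $e$ with $P(e)=1$ and pass to the isotope with unit $e$, whose norm is again $P$. Its trace form is $\tau=-\hess\log P$ at $e$, and $2\tau(u\circ v,w)$ is the third derivative of $\log P$ at $e$. So the product is real, and $P$ is the norm of a real central simple Jordan algebra of degree three.

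By the classification of Jordan algebras \cite{Jacobson}, such an algebra is isotopic to the $3\times3$ Hermitian matrices over a real composition algebra, and the similarity class of the norm determines the composition algebra. Isotopic algebras have similar norms. Similar real cubic forms are linearly equivalent, because every real number is a cube. The real composition algebras are $\R$ and the division and split algebras of dimensions $2$, $4$, and $8$. This gives seven inequivalent cubics. That all nine forms are totally Hessian is shown in \cite[Section 3]{Fox}.
\end{proof}

\end{document}
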